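\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\rk{\operatorname{rk}}
\def\comb{\mathrm{comb}}
\def\CC{\mathbb C}
\def\cC{\mathcal C}
\def\si{\sigma}
\def\al{\alpha}
\def\ka{\kappa}
\def\ep{\varepsilon}

\begin{document}

\title[Decomposition numbers and finite differences]
{Decomposition numbers for the classical Coxeter groups
and finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given types $T_1,\dots,T_d$ whose ranks add up to $n$, Krattenthaler and
M\"uller [\emph{Trans.\ Amer.\ Math.\ Soc.} \textbf{362} (2010),
2723--2787] determined in how many ways a Coxeter element of type $D_n$
factors into parabolic Coxeter elements of these types. They did so by
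enumerating planar maps with the help of multivariate Lagrange inversion.
We give a short proof of their theorem, which exhibits the number in
question as the $n$-th difference of a polynomial of degree at most $n$
in one variable. Only textbook facts on characters of the symmetric group
are used. The formulae for types $A$ and $B$ are proved along the way, and
those for type $D$ with factors of unspecified type follow by a summation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Chains in the \emph{non-crossing partition lattice} of a finite Coxeter
group \cite{Bes,BW}, and in Armstrong's generalisation of it \cite{Arm},
are encoded by minimal factorisations of a Coxeter element. The
\emph{decomposition numbers} count these factorisations according to the
types of the factors, so that enumerative results on chains can be derived
from them by summation. They were computed by Goulden and Jackson \cite{GJ}
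in type $A$, and by Krattenthaler \cite{Kr1,Kr2} in the exceptional types.
Krattenthaler and M\"uller \cite{KM} extracted the type $B$ numbers from
work of B\'ona, Bousquet, Labelle and Leroux \cite{BBLL}, and settled the
remaining case, type $D$. Their proof of this last result,
\cite[Theorem~9]{KM}, translates factorisations into rotation-symmetric
planar maps, decomposes the maps to obtain a system of $d$ functional
equations, and extracts coefficients by Lagrange--Good inversion and two
determinant evaluations.

The \emph{purpose} of this paper is to prove the type $D$ theorem in full
without any of these tools, and without assuming the results for types $A$
and $B$. After forgetting signs, one has to count transitive factorisations
of an $(n-1)$-cycle in $S_n$. Their number is the difference of a character
sum over near-hooks of size $n$ and a character sum over hooks of size
$n-1$. The \emph{key observation} is that, on a conjugacy class of rank $r$,
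both families of central characters are given by polynomials of degree at
most $r$, and that these two polynomials differ only in degrees at most
$r-2$. This turns the difference of the two sums into a leading
coefficient, which can be read off.

Much of the framework is known. The use of hook characters for factorising
a long cycle is classical; see \cite{Jac,PS,Bia,Irv,Zag}. In particular,
we claim no novelty for Section~\ref{sec:A}. The work closest to ours is
that of Lewis and Morales \cite{LM}. They obtain the type $B$ numbers by
projecting to $S_n$. They also reduce factorisation problems in type $D$ to
transitive factorisations of an $(n-1)$-cycle, and they write the number of
these as the difference of character sums just mentioned. We follow them in
all three steps. However, in type $D$ they record only the number of cycles
of each factor, whereas the decomposition numbers require the complete
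cycle types. Near-hooks also occur in the count of reflection
factorisations by Chapuy and Stump \cite{CS}. Panov and Zvonkine \cite{PZ}
treated the $(n-1)$-cycle combinatorially in the case where each factor has
a single non-trivial cycle, and Kim \cite{Kim} proved the chain enumeration
corollaries of \cite{KM} combinatorially. None of these papers derives the
general type $D$ formula.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:aux}
three elementary lemmas. Types $A$ and $B$ are dealt with in
Sections~\ref{sec:A} and~\ref{sec:B}. The main result, Theorem~\ref{thm:D},
is stated and proved in Section~\ref{sec:D}. In Section~\ref{sec:free} we
deduce the version in which the types of some factors are left free.

\section{Decomposition numbers and signed permutations}\label{sec:def}

In this section we recall the definitions from \cite[Sec.~2]{KM} and fix
our notation.

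Let $W=W(\Phi)$ be a finite Coxeter group, and let $\ell(w)$ be the least
number of reflections whose product is $w$. A factorisation
$c=\si_1\cdots\si_d$ of a Coxeter element $c$ is \emph{minimal} if
$\ell(\si_1)+\dots+\ell(\si_d)$ equals the rank of $W$. Each $\si_i$ is then
a Coxeter element of a parabolic subgroup \cite[Lemma~1.4.3]{Bes}. The type
of this subgroup is called the \emph{type} of $\si_i$. Its rank is
$\ell(\si_i)$, which is also the codimension of the fixed space of $\si_i$.
For types $T_1,\dots,T_d$ whose ranks add up to the rank of $W$, the
\emph{decomposition number} $N_\Phi(T_1,\dots,T_d)$ is the number of minimal
factorisations of $c$ in which $\si_i$ has type $T_i$ for all $i$.

We realise $W(A_{n-1})$ as $S_n$, with $c=(1,2,\dots,n)$. Fixed points
always count as cycles. A permutation with $m_k$ cycles of length $k+1$,
$k\ge0$, has type $A_1^{m_1}*A_2^{m_2}*\cdots$. We call types of this form
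\emph{pure}.

The group $W(B_n)$ consists of the \emph{signed permutations}, that is, the
linear maps $w$ with $we_a=s_w(a)e_{\pi(w)(a)}$, $a=1,\dots,n$, where
$\pi(w)\in S_n$ and $s_w(a)=\pm1$. A cycle of $\pi(w)$ is a \emph{positive}
or a \emph{negative cycle} of $w$ according to the product of the signs
$s_w(a)$ along it. The dimension of the fixed space of $w$ is the number of
its positive cycles. Thus
\begin{equation}\label{eq:min}
\text{the factors of a minimal factorisation have $(d-1)n$ positive cycles
in all.}
\end{equation}
The subgroup $W(D_n)$ consists of the elements with an even number of
negative cycles. In $W(B_n)$ we choose $c$ with the single negative cycle
$(1,\dots,n)$, and in $W(D_n)$ with the two negative cycles
$(1,\dots,n-1)$ and $(n)$.

The \emph{combinatorial type} of a factor has a component $A_k$ for each
positive cycle of length $k+1\ge2$. In $W(B_n)$, a negative cycle of length
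$\al$ contributes $B_\al$. In $W(D_n)$, a pair of negative cycles of lengths
$\al-1$ and $1$ contributes $D_\al$. (We shall see that no other
configurations of negative cycles occur.) The type is obtained from the
combinatorial type by replacing $B_1,D_2,D_3$ with $A_1,A_1^2,A_3$,
respectively. Counting by combinatorial type defines the numbers
$N^\comb_\Phi(T_1,\dots,T_d)$.

Finally, let $T$ be a type of rank $r$ with $m_k$ components $A_k$, $k\ge1$,
and possibly a component $B_\al$ or $D_\al$. With
$m_0=n-r-m_1-m_2-\cdots$, we put
\[
M_n(T)=\binom{n-r}{m_1,m_2,\dots}=\frac{(n-r)!}{m_0!\,m_1!\,m_2!\cdots},
\qquad K_n(T)=\frac{M_n(T)}{n-r}.
\]
A multinomial coefficient is $0$ if one of $m_0,m_1,\dots$ is negative, and
$K_n(T)=0$ if $r\ge n$. For a list of types $T_1,\dots,T_d$, we write
$r_i$ and $m_k^{(i)}$ for the numbers $r$ and $m_k$ belonging to $T_i$.

\section{Auxiliary results}\label{sec:aux}

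For a polynomial $f(x)$, let $L_p(f)$ be the coefficient of $(-x)^p$ in $f$.

\begin{lemma}\label{lem:diff}
If $\deg f\le p$, then $\sum_{k=0}^p(-1)^k\binom pk f(k)=p!\,L_p(f)$.
\end{lemma}

\begin{proof}
The sum is obtained by applying the operator $f(x)\mapsto f(x)-f(x+1)$ a
total of $p$ times and setting $x=0$. This operator lowers the degree, and
it maps $(-x)^j$ to $j(-x)^{j-1}$ plus lower terms.
\end{proof}

Let $V_n\subset\CC^n$ be the hyperplane of vectors with coordinate sum $0$.
We write $\lambda_{n,k}$ and $\chi_{n,k}$ for the characters of $S_n$ on
$\bigwedge^k\CC^n$ and $\bigwedge^kV_n$, and we extend characters linearly
to the group algebra. Since $\CC^n=V_n\oplus\CC$, we have
$\lambda_{n,k}=\chi_{n,k}+\chi_{n,k-1}$, where
$\chi_{n,-1}=\chi_{n,n}=0$. The following facts are all that we need from
representation theory.

\begin{enumerate}
\item[(R1)] If $\psi$ or $-\psi$ is an irreducible character, then
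$Z\mapsto\psi(Z)/\psi(1)$ is multiplicative on the centre of the group
algebra. (This is Schur's lemma.)
\item[(R2)] For $0\le k\le n-1$, the character $\chi_{n,k}$ is the
irreducible character indexed by the hook $(n-k,1^k)$
\cite[Prop.~3.12, Ex.~4.6]{FH}.
\item[(R3)] Inducing the irreducible character indexed by $\mu$ from
$S_{n-1}$ to $S_n$ gives the sum of the irreducible characters indexed by
the partitions that arise from $\mu$ by adding one box
\cite[Theorem~2.8.3]{Sag}.
\end{enumerate}

For a pure type $T$, let $\cC_n(T)$ be the sum of all elements of $S_n$ of
type $T$. This is a central element of the group algebra, possibly zero.

\begin{lemma}\label{lem:poly}
Let $T$ be pure of rank $r$. There are polynomials $E_{n,T}$ and $H_{n,T}$
of degree at most $r$ such that, for all integers $k$,
\[
\lambda_{n,k}(\cC_n(T))=\binom nk E_{n,T}(k),\qquad
\chi_{n,k}(\cC_n(T))=\binom{n-1}k H_{n,T}(k),
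\]
and such that $L_r(E_{n,T})=M_n(T)$ and $L_r(H_{n,T})=nK_n(T)$.
\end{lemma}

\begin{proof}
If $m_0<0$, then $\cC_n(T)=0$, and we take both polynomials to be zero.
Otherwise, let $\si\in S_n$ have type $T$, and let $\Pi$ be the product of
its cycle lengths. Let $U$ be $\CC^n$ or $V_n$, and put $p=\dim U$. A cycle
of length $j$ contributes the non-trivial $j$-th roots of unity to the
eigenvalues of $\si$ on $U$. This gives $r$ eigenvalues
$\zeta_1,\dots,\zeta_r$ with $\prod_i(1-\zeta_i)=\Pi$, and all other
eigenvalues are $1$. Hence
\[
\det\nolimits_U(1+y\si)=(1+y)^{p-r}\prod_{i=1}^r\big(1+y-(1-\zeta_i)y\big)
=\sum_{s=0}^r a_s(-y)^s(1+y)^{p-s}
\]
for certain constants $a_s$, with $a_r=\Pi$. The trace of $\si$ on
$\bigwedge^kU$ is the coefficient of $y^k$, which is
\[
\sum_{s=0}^r(-1)^sa_s\binom{p-s}{k-s}
=\binom pk\sum_{s=0}^r(-1)^sa_s\frac{k(k-1)\cdots(k-s+1)}{p(p-1)\cdots(p-s+1)}.
\]
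The last sum is a polynomial in $k$ of degree $r$, on which $L_r$ takes the
value $\Pi\,(p-r)!/p!$. Multiplying by the number
$n!/(\Pi\,m_0!\,m_1!\cdots)$ of permutations of type $T$, we get $M_n(T)$
for $p=n$, and $nK_n(T)$ for $p=n-1$.
\end{proof}

Setting $y=-1$ in the same determinant, we see that
\begin{equation}\label{eq:alt}
\sum_k(-1)^k\lambda_{n,k}(\si)=0,\qquad
\sum_k(-1)^k\chi_{n,k}(\si)=
\begin{cases}n&\text{if $\si$ is an $n$-cycle,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The last lemma restores the signs in a factorisation in $S_n$.

\begin{lemma}\label{lem:lift}
Let $c$ be a signed permutation, let $\pi(c)=\tau_1\cdots\tau_d$ in $S_n$,
and let $\ka$ be the number of orbits of the group $G$ generated by the
$\tau_i$. Declare each cycle of each $\tau_i$ to be positive or negative,
so that altogether $(d-1)n$ cycles are positive and $\nu$ are negative.
Then $\nu\le\ka$.

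Suppose that, in every orbit, the number of cycles declared negative has
the same parity as the number of negative cycles of $c$. Then there are
exactly $2^{\ka-\nu}$ factorisations $c=\si_1\cdots\si_d$ with
$\pi(\si_i)=\tau_i$ in which the cycles have the declared signs. If the
parity condition fails, there are none.
\end{lemma}

\begin{proof}
Put $\rho_i=\tau_{i+1}\cdots\tau_d$. The $dn$ unknown signs
$s_i(b)=s_{\si_i}(b)$ must satisfy one equation for each cycle $C$ of each
$\tau_i$, and one for each point $a\in\{1,\dots,n\}$, namely
\[
\prod_{b\in C}s_i(b)=\operatorname{sign}(C),\qquad\qquad
\prod_{i=1}^d s_i(\rho_i(a))=s_c(a).
\]
Every unknown occurs in exactly one equation of each kind. We may therefore
regard the equations as the $dn+\nu$ vertices, and the unknowns as the $dn$
edges, of a bipartite multigraph. Two points are adjacent to the same cycle
of $\tau_i$ if and only if they lie in one cycle of
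$\rho_i^{-1}\tau_i\rho_i$. These $d$ conjugates generate $G$, by descending
induction on $i$. So the graph has one component for each orbit, consisting
of the points and the cycles in that orbit.

A spanning forest has $dn+\nu-\ka$ edges, and hence $\ka-\nu\ge0$ edges lie
outside it. The product of the equations in one component says that the
product of their right-hand sides is $1$. This is the parity condition. If
it holds, choose the unknowns outside the forest arbitrarily. The other
unknowns are then determined uniquely by removing leaves one at a time, and
the last equation in each component is a consequence of the others.
\end{proof}

\section{Decomposition numbers for type $A$}\label{sec:A}

We begin with the formula of Goulden and Jackson \cite[Theorem~3.2]{GJ}.

\begin{theorem}\label{thm:A}
If $T_1,\dots,T_d$ are pure and $r_1+\dots+r_d=n-1$, then
\[
N_{A_{n-1}}(T_1,\dots,T_d)=n^{d-1}\prod_{i=1}^dK_n(T_i).
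\]
\end{theorem}

\begin{proof}
For the moment, let the ranks be arbitrary. Let $z$ be the coefficient of
$(1,\dots,n)$ in the central element $Z=\cC_n(T_1)\cdots\cC_n(T_d)$. There
are $(n-1)!$ cycles of length $n$, so \eqref{eq:alt}, (R1), (R2) and
Lemma~\ref{lem:poly} give
\begin{equation}\label{eq:long}
n!\,z=\sum_k(-1)^k\chi_{n,k}(Z)
=\sum_{k=0}^{n-1}(-1)^k\binom{n-1}k\prod_{i=1}^dH_{n,T_i}(k).
\end{equation}
If the ranks add up to $n-1$, then the right-hand side equals
$(n-1)!\prod_i nK_n(T_i)$ by Lemma~\ref{lem:diff}.
\end{proof}

\section{Decomposition numbers for type $B$}\label{sec:B}

The next result is \cite[Theorem~7]{KM}. It will account for those
factorisations in type $D$ which involve negative cycles.

\begin{theorem}\label{thm:B}
Let $r_1+\dots+r_d=n$.

{\em(i)} If $T_j=B_\al*T'$ with $\al\ge1$, and if $T'$ and all $T_i$ with
$i\ne j$ are pure, then
\[
N^\comb_{B_n}(T_1,\dots,T_d)=n^{d-1}M_n(T_j)\prod_{i\ne j}K_n(T_i).
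\]
For $\al\ge2$ this is also the value of $N_{B_n}(T_1,\dots,T_d)$.

{\em(ii)} If all $T_i$ are pure, then
\[
N_{B_n}(T_1,\dots,T_d)=n^{d-1}\sum_{j=1}^d
\binom{n-r_j}{m_1^{(j)}-1,m_2^{(j)},\dots}\prod_{i\ne j}K_n(T_i).
\]

{\em(iii)} In all other cases, $N^\comb_{B_n}(T_1,\dots,T_d)$ and
$N_{B_n}(T_1,\dots,T_d)$ vanish.
\end{theorem}

\begin{proof}
By \eqref{eq:min}, Lemma~\ref{lem:lift} applies to the image under $\pi$ of
any minimal factorisation. Here $\ka=1$ and $\nu$ is odd, so $\nu=1$. This
proves (iii).

For (i) we may assume that $m_0^{(j)}\ge0$, since otherwise both sides are
zero. As $2^{\ka-\nu}=1$, we have to count factorisations of $(1,\dots,n)$
in $S_n$ in which $\tau_i$ has type $T_i$ for $i\ne j$, while $\tau_j$ has
type $\widetilde T=A_{\al-1}*T'$ (with $A_0$ omitted) and one of its
$m_{\al-1}^{(j)}+1$ cycles of length $\al$ is declared negative. The claim
follows from Theorem~\ref{thm:A}, because
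\[
(m_{\al-1}^{(j)}+1)\,K_n(\widetilde T)
=\frac{(n-r_j)!}{m_0^{(j)}!\,m_1^{(j)}!\cdots}=M_n(T_j).
\]

In (ii), a component $A_1$ of exactly one $T_j$ must come from a $B_1$. It
remains to sum (i) over $j$.
\end{proof}

\section{Decomposition numbers for type $D$}\label{sec:D}

We now come to the main result, which is \cite[Theorem~9]{KM}.

\begin{theorem}\label{thm:D}
Let $n\ge3$ and $r_1+\dots+r_d=n$, and put
$P_j=(n-1)^{d-1}\prod_{i\ne j}K_{n-1}(T_i)$.

{\em(i)} If $T_j=D_\al*T'$ with $\al\ge2$, and if $T'$ and all $T_i$ with
$i\ne j$ are pure, then
\begin{equation}\label{eq:Di}
N^\comb_{D_n}(T_1,\dots,T_d)=M_n(T_j)\,P_j.
\end{equation}
For $\al\ge4$ this is also the value of $N_{D_n}(T_1,\dots,T_d)$.

{\em(ii)} If all $T_i$ are pure, then
\begin{equation}\label{eq:Dii}
N^\comb_{D_n}(T_1,\dots,T_d)
=2\sum_{j=1}^dM_n(T_j)\,P_j-2(d-1)(n-1)^d\prod_{i=1}^dK_{n-1}(T_i),
\end{equation}
and
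\begin{multline}\label{eq:Dgroup}
N_{D_n}(T_1,\dots,T_d)=N^\comb_{D_n}(T_1,\dots,T_d)\\
+\sum_{j=1}^dP_j\left(
\binom{n-r_j}{m_1^{(j)},m_2^{(j)},m_3^{(j)}-1,m_4^{(j)},\dots}
+\binom{n-r_j}{m_1^{(j)}-2,m_2^{(j)},\dots}\right).
\end{multline}

{\em(iii)} In all other cases, $N^\comb_{D_n}(T_1,\dots,T_d)$ and
$N_{D_n}(T_1,\dots,T_d)$ vanish.
\end{theorem}

\begin{remark}
In \cite{KM}, the quotient $K_{n-1}(A_{n-1})$ is read as $1$ rather than
$0$. This makes no difference. Indeed, if $r_i\ge n-1$, then every other
$T_j$ is empty or equal to $A_1$, and so satisfies
$M_n(T_j)=(n-1)K_{n-1}(T_j)$. Hence $K_{n-1}(T_i)$ has coefficient $0$ in
\eqref{eq:Dii}. It also has coefficient $0$ in the sum in
\eqref{eq:Dgroup}, and it does not occur in \eqref{eq:Di}.
\end{remark}

\begin{proof}[Proof of Theorem~{\em\ref{thm:D}}]
Put $\gamma=\pi(c)=(1,\dots,n-1)(n)$, and apply Lemma~\ref{lem:lift} to the
image under $\pi$ of a minimal factorisation. There are two cases.

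If $\ka=1$, then $\nu\le1$ and $\nu$ is even, so that all factors have pure
combinatorial type. If $\ka=2$, then the orbits are $\{1,\dots,n-1\}$ and
$\{n\}$. Each contains an odd number of negative cycles, and $\nu\le2$, so
each contains exactly one. Since the factors lie in $W(D_n)$, these two
cycles belong to the same factor $\si_j$, where they form a component
$D_\al$. This proves Claim~(iii).

\medskip
Claim~(i) concerns the case $\ka=2$. There we have $\si_je_n=-e_n$, and
$\si_ie_n=e_n$ for $i\ne j$. Deleting the last coordinate is therefore a
bijection onto the minimal factorisations in $W(B_{n-1})$ in which $T_j$ is
replaced by $B_{\al-1}*T'$. Since $M_{n-1}(B_{\al-1}*T')=M_n(T_j)$,
Theorem~\ref{thm:B}(i) gives \eqref{eq:Di}.

\medskip
We turn to Claim~(ii). A factorisation with pure types either has pure
combinatorial types, or a component $A_3$ or $A_1^2$ of exactly one $T_j$
comes from a $D_3$ or a $D_2$. So \eqref{eq:Dgroup} follows from
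\eqref{eq:Di}, and only \eqref{eq:Dii} remains.

By Lemma~\ref{lem:lift}, we have $N^\comb_{D_n}(T_1,\dots,T_d)=2t$, where
$t$ is the number of factorisations of $\gamma$ in $S_n$ with types
$T_1,\dots,T_d$ and $\ka=1$. The factorisations with $\ka=2$ are precisely
those inside $S_{n-1}$. Thus $t=z-z'$, where $z$ and $z'$ are the
coefficients of $\gamma$ in
\[
Z=\cC_n(T_1)\cdots\cC_n(T_d)\quad\text{and}\quad
Z'=\cC_{n-1}(T_1)\cdots\cC_{n-1}(T_d),
\]
respectively. We use the abbreviations
\[
E_i(x)=E_{n,T_i}(x),\qquad Q_i(x)=H_{n-1,T_i}(x-1),\qquad
u(x)=\frac{x(n-x)}{n-1},
\]
and we note that $n\binom{n-2}{k-1}=\binom nk u(k)$. Then \eqref{eq:long},
with $n-1$ in place of $n$, becomes
\begin{equation}\label{eq:zprime}
n!\,z'=-\sum_{k=0}^n(-1)^k\binom nk u(k)\prod_{i=1}^dQ_i(k).
\end{equation}

To find $z$, consider for $0\le k\le n$ the virtual characters
\[
\psi_k=\lambda_{n,k}-\operatorname{Ind}_{S_{n-1}}^{S_n}\chi_{n-1,k-1}.
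\]
The character $\psi_0$ is trivial, and $\psi_n$ is the sign character. For
$1\le k\le n-1$, adding a box to $(n-k,1^{k-1})$ gives the two hooks that
make up $\lambda_{n,k}$ and, if $2\le k\le n-2$, the near-hook
$(n-k,2,1^{k-2})$. Hence, by (R2) and (R3),
\begin{equation}\label{eq:irr}
\psi_1=\psi_{n-1}=0,\quad\text{and every other $\psi_k$ is irreducible up
to sign.}
\end{equation}
The value at $\si$ of a character induced from $S_{n-1}$ is obtained by
deleting a fixed point of $\si$ in all possible ways and adding up the
values of the original character. Therefore \eqref{eq:alt} shows that
$\sum_k(-1)^k\psi_k$ equals $n-1$ on the $n!/(n-1)$ conjugates of $\gamma$
and vanishes elsewhere. Consequently,
\begin{equation}\label{eq:z}
n!\,z=\sum_{k=0}^n(-1)^k\psi_k(Z).
\end{equation}
By the same rule, the induced character takes the value
$n\chi_{n-1,k-1}(\cC_{n-1}(T_i))$ at $\cC_n(T_i)$. So
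Lemma~\ref{lem:poly} yields
\begin{equation}\label{eq:psi}
\psi_k(1)=\binom nk\big(1-u(k)\big),\qquad
\psi_k(\cC_n(T_i))=\binom nk\big(E_i(k)-u(k)Q_i(k)\big).
\end{equation}

We have reached the key step. The quadratic polynomial $1-u$ has the two
distinct roots $1$ and $n-1$. By \eqref{eq:irr} and \eqref{eq:psi}, these
are also roots of $E_i-Q_i$. Hence
\[
E_i-Q_i=(1-u)R_i
\]
for a polynomial $R_i$ with $\deg R_i\le r_i-2$ (so that $R_i=0$ if
$r_i\le1$). It follows that $E_i-uQ_i=(1-u)(Q_i+R_i)$, and (R1) gives
\[
\psi_k(Z)=\binom nk\big(1-u(k)\big)\prod_{i=1}^d\big(Q_i(k)+R_i(k)\big).
\]
This also holds for $k=1$ and $k=n-1$, where both sides vanish. Substituting
in \eqref{eq:z} and subtracting \eqref{eq:zprime}, we obtain
\[
n!\,t=\sum_{k=0}^n(-1)^k\binom nkF(k),\qquad\text{where}\quad
F=(1-u)\prod_{i=1}^d(Q_i+R_i)+u\prod_{i=1}^dQ_i.
\]
Now expand the first product. A term of $F$ containing at least two of the
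$R_i$ has degree at most $2+(n-4)$. Therefore
\[
F=\prod_{i=1}^dQ_i+\sum_{j=1}^d(E_j-Q_j)\prod_{i\ne j}Q_i
+(\text{terms of degree at most $n-2$}).
\]
In particular $\deg F\le n$, and Lemma~\ref{lem:diff} gives $t=L_n(F)$. By
Lemma~\ref{lem:poly} we have $L_{r_i}(E_i)=M_n(T_i)$ and
$L_{r_i}(Q_i)=(n-1)K_{n-1}(T_i)$. Thus
\[
t=\sum_{j=1}^dM_n(T_j)\,P_j-(d-1)(n-1)^d\prod_{i=1}^dK_{n-1}(T_i),
\]
which is \eqref{eq:Dii}.
\end{proof}

\section{Decomposition numbers with free factors}\label{sec:free}

The type $D$ applications in \cite{KM} rest on \cite[Theorem~15]{KM}, in
which some factors are subject only to conditions on their lengths. We
derive it here by a condensed form of the summation used there.

Let $n\ge3$. As the Remark after Theorem~\ref{thm:D} permits, we now take
$K_{n-1}(A_{n-1})=1/(n-1)$. For pure $T$, put
\[
q(T)=(n-1)K_{n-1}(T),\qquad \delta(T)=2\big(M_n(T)-q(T)\big).
\]
For $T=D_\al*T'$ with $T'$ pure, put $q(T)=0$ and $\delta(T)=M_n(T)$. Let
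$\ep$ be an indeterminate with $\ep^2=0$, and write
$\langle a+b\ep\rangle=2a+b$. Then all the assertions of
Theorem~\ref{thm:D} on combinatorial types are contained in the formula
\begin{equation}\label{eq:dual}
N^\comb_{D_n}(T_1,\dots,T_d)
=\Big\langle\prod_{i=1}^d\big(q(T_i)+\ep\,\delta(T_i)\big)\Big\rangle.
\end{equation}

\begin{corollary}\label{cor:free}
Let $b_1,\dots,b_l$ be positive and $s_1,\dots,s_l$ non-negative integers
with $r_1+\dots+r_d+s_1+\dots+s_l=n$. Consider the minimal factorisations
of $c\in W(D_n)$ which consist of $d$ factors of combinatorial types
$T_1,\dots,T_d$, followed by $l$ groups of factors, where the $h$-th group
has $b_h$ factors whose lengths add up to $s_h$. Their number is
\[
\bigg\langle\prod_{i=1}^d\big(q(T_i)+\ep\,\delta(T_i)\big)
\prod_{h=1}^l\left(\binom{b_h(n-1)}{s_h}
+\ep\,b_h\binom{b_h(n-1)-1}{s_h-2}\right)\bigg\rangle.
\]
\end{corollary}

\begin{proof}
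By the multinomial theorem, the sum of $\binom a{m_1,m_2,\dots}$ over
$m_1+2m_2+\dots=r$ is the coefficient of $y^r$ in $(1-y)^{-a}$. Hence, for
$0\le r\le n$, both $M_n(T)$ and $q(T)$ add up to $\binom{n-1}r$ over the
pure types of rank $r$. (For $q$ and $r\ge n-1$, this holds by our
conventions.) Over the types $D_\al*T'$ of rank $r$, the numbers $M_n(T)$
add up to the coefficient of $y^r$ in $y^2(1-y)^{-(n-r+1)}$, which is
$\binom{n-2}{r-2}$. Thus
\[
\sum_{\rk T\le n}\big(q(T)+\ep\,\delta(T)\big)y^{\rk T}
=(1+y)^{n-1}+\ep\,y^2(1+y)^{n-2}.
\]
When we sum \eqref{eq:dual} over the types of the free factors, the $h$-th
group contributes the coefficient of $y^{s_h}$ in the $b_h$-th power of
this polynomial. That power is
$(1+y)^{b_h(n-1)}+\ep\,b_hy^2(1+y)^{b_h(n-1)-1}$.
\end{proof}

\begin{remark}
The case $l=b_1=1$ gives the combinatorial decomposition numbers for types
of total rank less than $n$, as in \cite[Theorem~10]{KM}. In part~(ii) of
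that theorem, in the preprint version we have used, the term
$2(d-2)(n-1)$ should read $2(d-1)(n-1)$. This can also be seen by comparing
it with \eqref{eq:Dii} when the total rank is $n$.
\end{remark}

\end{document}
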